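\documentclass[leqno,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A noncompact closed convex hull in a Hadamard space of finite Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Hadamard space of Nagata dimension three in which three points have a noncompact closed convex hull. The counterexamples of Goodwin and Lytchak to Gromov's question on convex hulls are cones over graphs of unbounded combinatorial girth, and have infinite Nagata dimension. Our space has Markov type 2, and a snowflake of it embeds in a product of four trees. The main ingredient is a tower of cones of geometrically increasing size. It creates new points at a very small scale and separates them to unit distance, with dimension bounds that do not depend on its height.
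\end{abstract}

\section{Introduction}

Gromov asked whether compact subsets of a Hadamard space have compact closed convex hulls \cite[6.B$_1$(f)]{Gr}. Basso, Krifka and Soultanis \cite{BKS} gave a negative answer under a weaker curvature condition. Goodwin \cite{Go} then settled the original question, and he and Lytchak \cite{Ly} showed that three points suffice for a counterexample. Goodwin's paper raises the natural next problem: which additional hypotheses restore compactness?

Finite topological dimension is not enough, since those examples are two-dimensional. There is, however, a quantitative notion of dimension that has repeatedly separated well-behaved Hadamard spaces from pathological ones. This is the \emph{Nagata dimension}. It is finite for trees, for Euclidean buildings, for homogeneous and for pinched negatively curved Hadamard manifolds \cite{LS}, and for all Hadamard $3$-manifolds \cite{JL}.

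Two precedents suggest that it should be the right hypothesis here. Cones over graphs of large girth produce Hadamard spaces containing expanders \cite{Ko}, and finite Nagata dimension rules this out \cite{NS}. Cones over surfaces of large systole violate the linear isoperimetric inequality at the asymptotic rank \cite{St}, and finite Nagata dimension restores it \cite{Pe}. The examples of \cite{Go,Ly} are cones of the same kind, and their Nagata dimension is infinite. We show that convex hulls do not follow this pattern.

\begin{center}
\textbf{Theorem:} \textit{There is a Hadamard space of Nagata dimension three in which some set of three points has a noncompact closed convex hull.}
\end{center}

We prove a little more. The space $(X,d)$ admits a Lipschitz map to $\R^3$ that shrinks the diameter of any path by at most a constant factor. General results on finite Nagata dimension give it the following further properties.
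\begin{enumerate}[label=(\roman*)]
\item For all sufficiently small $p>0$, the space $(X,d^p)$ has a bi-Lipschitz embedding into a product of four metric trees \cite[Theorem 1.3]{LS}.
\item For every $p\in(0,1)$, the space $(X,d^p)$ has a bi-Lipschitz embedding into Hilbert space \cite{NS}. In particular, $X$ contains no sequence of expanders at any choice of scales.
\item The space $X$ has Markov type 2 \cite{DLP}.
\end{enumerate}
So these conditions, even taken together, do not make convex hulls compact.

The theorem is not a complete answer to Goodwin's problem. We do not decide whether convex hulls of triples of diameter one are uniformly totally bounded over all Riemannian Hadamard manifolds, or whether they are totally bounded in asymptotic cones of CAT(0) groups. Nor do we know whether three can be lowered to two in the theorem.

\section{Preliminaries}

A \emph{Hadamard space} is a complete CAT(0) space. We write $\conv(A)$ for the smallest convex set containing $A$. The \emph{Euclidean cone} $C_0Y$ over a metric space $Y$ consists of the points $[a,y]$ with $a\ge0$ and $y\in Y$, where all points with $a=0$ are identified to a \emph{tip}. Its metric is
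\[
d([a,y],[a',y'])^2=(a-a')^2+4aa'\sin^2(\varphi/2),\qquad \varphi=\min\{\pi,d(y,y')\}.
\]
For $a\le a'$ this gives
\begin{equation}\label{cone}
\max\{a'-a,\ 2a\varphi/\pi\}\le d([a,y],[a',y'])\le a'-a+a\varphi .
\end{equation}
If $Y$ is a disconnected graph, we give it the metric $\min\{\pi,d\}$. We use four standard facts from \cite{BH}.
\begin{enumerate}[label=(F\arabic*)]
\item The cone over a complete CAT(1) space is a Hadamard space. The cone over a geodesic of length $2\beta<\pi$ is a flat convex sector. If the geodesic has endpoints $u,v$ and midpoint $w$, then the midpoint of $[a,u]$ and $[a,v]$ is $[a\cos\beta,w]$ (I.5.9, I.5.10, II.3.14).
\item Gluing two CAT(0) spaces along isometric complete convex subsets gives a CAT(0) space in which both are convex. Gluing two CAT(1) spaces at a point gives a CAT(1) space (II.11.1).
\item In a CAT(1) space, a local geodesic of length at most $\pi$ is a geodesic (II.1.4).
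\item A compact, locally CAT(1) length space is CAT(1) unless it contains an isometrically embedded circle of length less than $2\pi$ (II.4.16). In particular, a finite metric graph with no cycle shorter than $2\pi$ is CAT(1).
\end{enumerate}

The next definition tracks the loss of radius in (F1). A set $W$ arises from a set $U$ by a \emph{step of size} $\beta$ if each point of $W$ is the midpoint of two points of $U$ at distance $2\beta$. The \emph{cost} of a sequence of steps is the sum of the squares of their sizes.

A metric space has \emph{Nagata dimension} at most $n$ if there is a constant $c$ with the following property. For every $s>0$, the space has a cover by sets of diameter at most $cs$ such that each set of diameter at most $s$ meets at most $n+1$ members of the cover. This dimension is at least the topological dimension, and it equals $n$ for $\R^n$ \cite{LS}.

We call a map $f$ \emph{$C$-light} if $\diam\gamma\le C\diam f(\gamma)$ for every path $\gamma$ in its domain. We call it \emph{angularly $C$-light} if $\min\{\pi,\diam\gamma\}\le C\diam f(\gamma)$ for every path $\gamma$. For example, the distance from the root of a metric tree is $2$-light, because every point of a path lies beyond the point of that path nearest to the root. This is a version for paths of the Lipschitz light maps of Cheeger and Kleiner \cite{CK}. The first lemma is known in their setting \cite{Da}.

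\begin{lemma}\label{nagata}
A geodesic space with an $L$-Lipschitz, $C$-light map $f$ to $\R^n$ has Nagata dimension at most $n$.
\end{lemma}

\begin{proof}
Given $s$, cover $\R^n$ as in the definition, at scale $Ls$. Split the preimage of each member into classes, putting two points in the same class if a chain in that preimage with gaps at most $s$ joins them. A set of diameter at most $s$ meets at most $n+1$ preimages, and at most one class in each. Filling the gaps of a chain with geodesics gives a path whose image has diameter at most $(c+2)Ls$. Each class therefore has diameter at most $C(c+2)Ls$.
\end{proof}

\begin{lemma}\label{conelight}
Let $f\colon Y\to\R^n$ be $1$-Lipschitz and angularly $C$-light, with $|f|\le B$. Then the map $F\colon C_0Y\to\R^{n+1}$ given by $F[a,y]=(a,af(y))$ is Lipschitz and $(4+2C(1+B))$-light.
\end{lemma}

\begin{proof}
For $a\le a'$ we have $|F[a,y]-F[a',y']|\le(1+B)(a'-a)+a|f(y)-f(y')|$. Also $|f(y)-f(y')|\le(1+B)\varphi$. So $F$ is Lipschitz by \eqref{cone}.

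Let $\gamma$ be a path, let $s=\diam F(\gamma)$, and let $a_0$ be the least radius along $\gamma$. All radii along $\gamma$ lie in $[a_0,a_0+s]$. If $a_0\le s$, then $\diam\gamma\le4s$. Otherwise $\gamma$ projects to a path in $Y$, and any two of its points satisfy
\[
a_0|f(y)-f(y')|\le|af(y)-a'f(y')|+B|a-a'|\le(1+B)s.
\]
Angular lightness gives $\varphi\le C(1+B)s/a_0$. Then \eqref{cone} gives $\diam\gamma\le s+2C(1+B)s$.
\end{proof}

\section{Construction of the example}

The space will be the cone over a CAT(1) space $Y$. This space contains finite sets $V_0,V_1,\dots$, far from one another, each arising from the previous one by a sequence of steps. If the total cost is finite, then by (F1) the convex hull contains points over every $V_n$ that stay away from the tip. This strategy is Goodwin's, who traces the use of square-summable angles to Monod \cite{Mo}. Our task is to carry it out in a space $Y$ that has an angularly light Lipschitz map to a bounded part of the plane.

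\subsection{The examples of Goodwin and Lytchak}

In \cite{Go,Ly}, the space $Y$ is a graph with no cycle shorter than $2\pi$. Each vertex of a new generation is joined to two vertices of the previous one by edges of length $\alpha_n$, where $\alpha_n\to0$. For large $n$, two consecutive generations span a graph whose average degree is bounded away from $2$ and whose combinatorial girth is at least $2\pi/\alpha_n$. The stationary random walk on it moves at linear speed for about $1/\alpha_n$ steps \cite{LMN,BLMN}. The cone therefore fails to have Markov type 2, and its Nagata dimension is infinite by \cite{DLP}.

The difficulty is that cheap travel uses up points. Climbing a binary tree of unit height with $m$ levels costs only $1/m$, but it turns $2^m$ points into one. To replace them, points must be used several times. Doing that cheaply is what creates the dense graphs with short edges.

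We reuse points only inside a tiny cone, where doing so costs almost nothing. The new points are then very close together, and we pull them apart through a tower of larger and larger cones. For a fixed large constant $g$, each floor of the tower multiplies distances by a factor of order $g$. It also multiplies the logarithm of the number of points required by a factor of order $g$. Cost is quadratic in distance, so each floor saves a factor of order $g^2$. The gap between $g^2$ and $g$ is what makes the total cost finite. From now on,
\[
g=1000,\qquad b=2g+2=2002.
\]

\subsection{Building one cell}

We first need families of sets with no short cycles. The proof is the usual greedy argument for large girth, in the spirit of \cite{ES,Go}.

\begin{lemma}\label{blocks}
Let $t,M,N$ be powers of two with $t\ge2$, $M\ge2t$ and $N\ge M^{b-1}$. A set of $N$ elements has a family of $NM/(2t)$ subsets of size $t$, called \emph{blocks}, with two properties. Each element lies in at most $M$ blocks, and each cycle of the element--block incidence graph contains at least $g$ elements.
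\end{lemma}

\begin{proof}
Take a maximal family of blocks with the two properties. Call an element free if it lies in fewer than $M$ blocks. From any element, at most $(Mt)^g$ elements can be reached through fewer than $g$ blocks. If there were $t(Mt)^g$ free elements, we could greedily choose $t$ of them with no two joined in this way. They would form an admissible new block, contradicting maximality. So the number of free elements is less than $t(Mt)^g\le M^{2g+1}/2\le N/2$. Counting incidences shows that there are at least $NM/(2t)$ blocks, and we discard any surplus.
\end{proof}

Fix a length $\rho>0$, an integer $m\ge2$, a power of two $M\ge2^{m+1}$, and an angle $\theta$. We allow two cases: either $\theta=\pi/g$, or else $\theta=0$ and $m=2$. Put $\alpha=\pi/(2m)$. Apply Lemma \ref{blocks} with $t=2^m$ and $N=M^{b-1}$, and form a metric graph $\Gamma$ as follows.
\begin{enumerate}[label=(\arabic*)]
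\item Each of the $N$ elements is a vertex, called a \emph{hub}. Attach $M$ segments of length $\theta$, called \emph{spokes}, to each hub. If $\theta=0$, the spokes reduce to the hub itself.
\item For each block, take a complete rooted binary tree with $2^m$ leaves and edges of length $\alpha$. Match its leaves with the hubs of the block, and glue each leaf to the outer end of a spoke at its hub. Use each spoke at most once.
\end{enumerate}
A cycle in $\Gamma$ traces a closed nonbacktracking walk in the incidence graph, so it visits at least $g$ hubs. Between consecutive hubs it travels at least $2\theta+2\alpha$, which is at least $2\pi/g$ in both cases. Thus $\Gamma$ is CAT(1).

Let $a=\rho/\cos^m\alpha$. Then $\rho\le a\le2\rho$, since $\cos^m\alpha=1/2$ for $m=2$ and $\cos^m\alpha\ge1-\pi^2/(8m)>1/2$ for $m\ge3$. The \emph{cell} $P$ is the closed ball of radius $a$ about the tip of $C_0\Gamma$. It is a compact CAT(0) space.

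A \emph{star} is a tree made of segments of equal length, its \emph{legs}, joined at a common center. The cell contains stars of two kinds.
\begin{itemize}
\item The \emph{exit star} consists of the segments from the tip to the points $[\rho,w]$, where $w$ is the root of one of the binary trees. It has $M^b/2^{m+1}$ legs of length $\rho$. The trees have height $\pi/2$, so distinct roots are at distance at least $\pi$ in $\Gamma$. Hence this star is convex.
\item The \emph{entrance star} at a hub $p$ consists of the segments from $[a\cos\theta,p]$ to the points $[a,z]$, where $z$ is the outer end of a spoke at $p$. It has $M$ legs of length $a\sin\theta\le\rho/100$. By (F1), any two legs form a geodesic, so this star is convex too. If $\theta=0$, it is the single point $[a,p]$.
\end{itemize}
All these stars are pairwise disjoint.

\begin{proposition}\label{cell}
There is an absolute constant $C_1$ such that every cell has the following properties.
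\begin{enumerate}[label=(\alph*)]
\item The ends of the exit star arise from the ends of the entrance stars by steps of size at most $\sqrt2\rho$ and of total cost at most $\pi^2\rho^2/m$.
\item There is a $1$-Lipschitz, $C_1$-light map $F\colon P\to\R^2$ that sends every leg of the exit star isometrically onto one segment $J$, and every leg of every entrance star isometrically onto one segment $I$. The centers of the entrance stars all have the same image, and $I$ and $J$ are at distance at least $\rho/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $0\le k\le m$, let $U_k$ be the set of points $[a\cos^k\alpha,v]$, where $v$ is a vertex $k$ levels above the leaves of one of the binary trees. Then $U_0$ consists of ends of entrance stars, and $U_m$ is the set of ends of the exit star. By (F1), $U_{k+1}$ arises from $U_k$ by a step of size
\[
a\cos^k\alpha\,\sin\alpha\le\min\{\sqrt2\rho,\ \pi\rho/m\}.
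\]

(b) Let $\psi\colon\Gamma\to[0,\theta+\pi/2]$ be the distance to the set of hubs. We claim that $\psi$ is angularly $g$-light. It suffices to consider a path $\gamma$ with $s=\diam\psi(\gamma)<\pi/g$. If $\gamma$ meets a hub, it stays in the interiors of the edges at that hub, together with the hub, and $\diam\gamma\le2s$. If $\gamma$ meets no hub, it lies in one unused spoke or in one binary tree with its spokes. There $\psi$ is a constant minus the distance from a root, so again $\diam\gamma\le2s$. This proves the claim.

Identify $\R^2$ with $\mathbb C$ and put $F[r,y]=re^{i\psi(y)}$. This map is $1$-Lipschitz because $|\psi(y)-\psi(y')|\le\varphi$. Since $\psi$ takes values in $[0,\pi]$, the map $e^{i\psi}$ is angularly $2g$-light. By Lemma \ref{conelight}, the map $(|F|,F)$ is light with an absolute constant. Dropping the coordinate $|F|$ changes distances by a factor of at most $\sqrt2$, so the same holds for $F$.

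Finally, $I=[a\cos\theta,ae^{i\theta}]$ and $J=[0,\rho e^{i(\theta+\pi/2)}]$. Any point of $I$ and any point of $J$ have nonpositive inner product, so their distance is at least $a\cos\theta\ge\rho/2$.
\end{proof}

\subsection{Stacking cells into towers}

A cell with $\theta=0$ produces more points than it consumes. A cell with $\theta=\pi/g$ loses a factor of $2^{m+1}$ in the number of points, but increases their separation by a factor of at least $100$. We now combine one layer of the first kind with many layers of the second.

\begin{theorem}\label{tower}
There is an absolute constant $C_2$ with the following property. Let $k\ge1$, $m=10^{4k}$ and $\ell\ge m+1$ be integers. Then there is a compact CAT(0) space $T$, called a \emph{tower}, with $K$ marked points called \emph{inputs} and $M$ marked points called \emph{outputs}, such that:
\begin{enumerate}[label=(\alph*)]
\item $K$ and $M$ are powers of two, and
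\[
M\ge2^\ell,\qquad K,M\le2^{\ell b^{k+1}},\qquad M/K\ge2^{\ell-(m+1)(k+1)}.
\]
\item The outputs arise from the inputs by steps of size at most $\sqrt2$ and of total cost at most $15/m$.
\item Distinct outputs are at distance $2$, each output is at distance at least $1/2$ from each input, and $\diam T\le6$.
\item There is a $1$-Lipschitz, $C_2$-light map $F\colon T\to\R^2$ that is constant on the inputs and constant on the outputs.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $(m_0,\theta_0)=(2,0)$, and $(m_j,\theta_j)=(m,\pi/g)$ for $1\le j\le k$. Define
\[
M_0=2^\ell,\qquad M_{j+1}=M_j^{\,b}/2^{m_j+1}.
\]
These are increasing powers of two. Let $P_j$ be a cell with parameters $\rho_j,m_j,M_j,\theta_j$. Here $\rho_k=1$, and $\rho_{j-1}$ is the length of the entrance legs of $P_j$, so that $\rho_{j-1}\le\rho_j/100$. The exit star of $P_{j-1}$ is then isometric to each entrance star of $P_j$.

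Set $T_0=P_0$. To obtain $T_j$, take $P_j$ and glue a separate copy of $T_{j-1}$, along its exit star, to each entrance star. The exit star of $T_j$ is that of $P_j$. By (F2), $T_j$ is a compact CAT(0) space, and $P_j$ and the copies of $T_{j-1}$ are convex in it. By induction, every point of $T_j$ is within $2\rho_j+3\rho_{j-1}\le3\rho_j$ of the tip of $P_j$. Hence
\begin{equation}\label{size}
\diam T_j\le6\rho_j.
\end{equation}
Let $T=T_k$. Its inputs are the one-point entrance stars in all the copies of $P_0$. Its outputs are the ends of its exit star.

We have $K=\prod_{j=0}^kM_j^{\,b-1}$ and
\[
M=M_{k+1}=M_0K\prod_{j=0}^k2^{-(m_j+1)}.
\]
Together with $M_j\le M_0^{\,b^j}$, this gives (a).

For (b), perform the steps of Proposition \ref{cell}(a) simultaneously in all copies of $P_0$, then in all copies of $P_1$, and so on. Since $\rho_j^2\le10^{4(j-k)}$, the cost is at most
\[
\frac{\pi^2\rho_0^2}{2}+\frac{\pi^2}{m}\sum_{j=1}^k\rho_j^2\le\frac{\pi^2}{m}\left(\frac12+\frac1{1-10^{-4}}\right)<\frac{15}{m}.
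\]

A geodesic from an output to an input meets an entrance star of $P_k$. So (c) follows from Proposition \ref{cell}(b) and \eqref{size}.

It remains to prove (d). We define $F$ on $T_j$ by induction. On $P_j$, use the map of Proposition \ref{cell}(b). On each copy of $T_{j-1}$, use the map already defined, followed by an isometry of the plane that makes the two maps agree on the common star. One isometry works for all the copies, and we use it for all of them. The resulting map is $1$-Lipschitz, constant on the inputs, and constant on the outputs. We must bound its lightness constant independently of $j$. Put $C'=\max\{C_1,12\}$.

\emph{Claim 1: If a path $\gamma$ in $T_j$ meets the exit star, then $\diam\gamma\le C'\diam F(\gamma)$.}

If $\gamma$ stays in $P_j$, this is Proposition \ref{cell}(b). Otherwise $\gamma$ also meets an entrance star of $P_j$. Then $\diam F(\gamma)\ge\rho_j/2$, and \eqref{size} proves the claim.

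\emph{Claim 2: The map $F$ is $C_2$-light on every $T_j$, where $C_2=2C'+C_1(1+2C')$.}

This holds for $j=0$. For $j\ge1$, let $\gamma$ be a path in $T_j$ and put $s=\diam F(\gamma)$. If $\gamma$ misses $P_j$, it lies in one copy of $T_{j-1}$, and induction applies.

Suppose that $\gamma$ meets $P_j$. Each point of $\gamma$ outside $P_j$ lies in a copy of $T_{j-1}$, and a subpath inside that copy joins it to the exit star of the copy. By Claim 1, the point is within $C's$ of $P_j$. The nearest-point projection to $P_j$ therefore moves $\gamma$ by at most $C's$, to a path $\gamma'$ in $P_j$. Since $F$ is $1$-Lipschitz, $\diam F(\gamma')\le(1+2C')s$. Hence
\[
\diam\gamma\le2C's+\diam\gamma'\le2C's+C_1(1+2C')s.\qedhere
\]
\end{proof}

\subsection{Joining towers by long trees}

We begin with a graph that is generated by three points and contains many distant points. Its construction is Lytchak's \cite[Proposition 3.2]{Ly}, and we include the verification.

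Let $h_0=10^{20}$ and $N_0=2^{h_0}$. On a circle of length $5\pi/2$, mark $4N_0$ points at equal spacing $\delta$. Join opposite marked points by $2N_0$ new arcs of length $\lambda=\pi-\delta/4$, the \emph{first arcs}. Pair up their midpoints, and join each pair by a further arc of length $\lambda$, a \emph{second arc}. Let $G$ be the resulting graph, and let $V_0$ be the set of the $N_0$ midpoints of the second arcs.

A cycle containing a second arc also contains two halves of first arcs and a part of the circle, so its length is at least $2\lambda+\delta>2\pi$. The same bound holds for the distance between distinct points of $V_0$. A cycle containing no second arc has length at least $5\pi/2$, $\lambda+5\pi/4$ or $2\lambda+2\delta$, according as it contains zero, one or more first arcs. Thus $G$ is CAT(1).

We enlarge $G$ in rounds $n=0,1,2,\dots$. Round $n$ starts from a set $V_n$ of $2^{h_n}$ points, where $h_n\ge10^{20}$ is an integer. Define integers $k=k_n\ge1$, $m$ and $\ell$ by
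\[
10^{20k}\le h_n<10^{20(k+1)},\qquad m=10^{4k},\qquad \ell=\lfloor h_n/b^{k+2}\rfloor .
\]
Since $b^{k+2}\le10^{12k}$, we have $h_n/(2b^{k+2})\ge10^{8k}/2\ge1+(m+1)(k+2)$. Therefore
\begin{equation}\label{ell}
\ell\ge\frac{h_n}{2b^{k+2}}+(m+1)(k+2).
\end{equation}
Let $T$ be the tower of Theorem \ref{tower} with these parameters. By part (a) of that theorem, $KM^{b-1}\le2^{\ell b^{k+2}}\le2^{h_n}$. So $N=2^{h_n}/K$ is a power of two with $N\ge M^{b-1}$. The round has three parts.
\begin{enumerate}[label=(\arabic*)]
\item Take $N$ copies of $T$, and glue their inputs bijectively to the points of $V_n$.
\item Apply Lemma \ref{blocks}, with $t=2^m$, to the set of these $N$ copies. For each block, take a complete binary tree with $2^m$ leaves and edges of length $2\pi/m$. Match its leaves with the towers of the block, and glue each leaf to an output of its tower. Use each output at most once.
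\item Let $V_{n+1}$ be the set of roots of these trees.
\end{enumerate}
There are $2^{h_{n+1}}=2^{h_n}(M/K)2^{-(m+1)}$ roots. By Theorem \ref{tower}(a) and \eqref{ell},
\begin{equation}\label{growth}
h_{n+1}\ge h_n+\ell-(m+1)(k+2)\ge h_n\left(1+\frac1{2b^{k+2}}\right).
\end{equation}
In particular, the construction continues forever.

Let $Y$ be the union of $G$ and all the towers and trees, with the length metric. We call $G$, the towers and the trees the \emph{pieces} of $Y$. The inputs of a tree are its leaves, and its output is its root. The graph $G$ has no inputs, and its outputs are the points of $V_0$. With these conventions,
\begin{equation}\label{isolated}
\parbox{0.85\textwidth}{each gluing point lies in exactly two pieces, as an output of one and an input of the other. Within a piece, each output is at distance at least $1/2$ from every input and from every other output.}
\end{equation}

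Define $\eta\colon Y\to\R$ to be $0$ on $G$ and $2\pi n$ on the towers of round $n$. On the trees of round $n$, let it increase with slope one from the leaves to the root. The trees have height $2\pi$, so $\eta$ is well defined and $1$-Lipschitz, and $\eta=2\pi n$ on $V_n$.

\begin{theorem}\label{link}
The space $Y$ is a complete CAT(1) space. Each $V_{n+1}$ arises from $V_n$ by steps in $Y$ of size at most $\sqrt2$, and the total cost over all $n$ is finite.
\end{theorem}

\begin{proof}
Each sublevel set of $\eta$ meets only finitely many pieces, and the pieces are compact. So $Y$ is a proper length space, and hence complete and geodesic.

Let $Y_n$ be the union of $G$ and the pieces of the first $n$ rounds, with its own length metric. It is compact, and it is locally CAT(1) by (F2). Consider an isometrically embedded circle in $Y_n$. If it lies in one piece, it is a closed local geodesic in a CAT(1) space, so its length is at least $2\pi$ by (F3).

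Otherwise, cut the circle at the points where it changes pieces. Each resulting arc joins two distinct gluing points within one piece. An arc in $G$ has length at least $2\pi$, and so does an arc in a tree that ends at the root. If there is no arc of either kind, all changes of piece occur at leaves. The circle then alternates between the towers and the trees of a single round, tracing a closed nonbacktracking walk in their incidence graph. At least $g$ of its arcs join distinct outputs of a tower, so its length is at least $2g>2\pi$. By (F4), $Y_n$ is CAT(1).

Every geodesic triangle of $Y$ lies in some $Y_n$, and is a geodesic triangle there with the same side lengths. Distances in $Y$ are at most those in $Y_n$, so the comparison inequality passes to $Y$. Thus $Y$ is CAT(1).

A geodesic in a piece is a local geodesic in $Y$. Since $2\sqrt2<\pi$, fact (F3) shows that the steps of Theorem \ref{tower}(b) remain steps in $Y$. The same holds for the $m$ steps of size $2\pi/m$ that climb the trees. So round $n$ costs at most
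\[
\frac{15+4\pi^2}{m}\le55\cdot10^{-4k_n}.
\]
If $R$ rounds have $k_n=k$, then \eqref{growth} gives $(1+1/(2b^{k+2}))^{R-1}<10^{20}$. Using $\log(1+x)\ge x/2$ for $0\le x\le1$, we obtain $R\le200\,b^{k+2}$. The total cost is therefore at most
\[
11000\,b^2\sum_{k\ge1}\left(\frac{b}{10^4}\right)^k,
\]
which is finite because $b=2002$.
\end{proof}

\begin{proposition}\label{fold}
There is a bounded, $1$-Lipschitz map $f\colon Y\to\R^2$ that is angularly $C$-light for some $C$.
\end{proposition}

\begin{proof}
On $G$, put $f(y)=(d_G(y,V_0),0)$. After a finite subdivision of $G$, this map is isometric on each edge. Let $e$ be the least edge length. A path whose image has diameter $s<e$ meets at most one vertex, so its diameter is at most $2s$. Since $G$ is bounded, $f$ is light on $G$.

Suppose that $f$ sends $V_n$ to a point $q_n$ with $|q_n|\le2\pi$, as it does for $n=0$. On the towers of round $n$, use the map of Theorem \ref{tower}(d), translated so that the inputs go to $q_n$. The outputs go to a point $q_n'$ with $|q_n'|\le2\pi+6<4\pi$. Choose $q_{n+1}$ with $|q_{n+1}-q_n'|=2\pi$ and $|q_{n+1}|\le2\pi$. Map each tree of round $n$, by height, onto the segment from $q_n'$ to $q_{n+1}$.

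This defines a bounded $1$-Lipschitz map on $Y$. There is one constant $C_3$ such that $f$ is $C_3$-light on every piece, with respect to the metric of that piece.

Let $\gamma$ be a path and put $s=\diam f(\gamma)$. If $s\ge1/(4C_3)$, then $\min\{\pi,\diam\gamma\}\le4\pi C_3s$. So assume that $C_3s<1/4$. We may also assume that $\gamma$ passes through a gluing point $z$, since otherwise it lies in one piece. Let $P$ be the piece that has $z$ as an input. Follow $\gamma$ from $z$ in either direction, stopping if it reaches an output of $P$.

By \eqref{isolated}, this subpath can leave $P$ only at an input $z'$, into a piece $P'$ that has $z'$ as an output. While in $P'$, it stays within $C_3s$ of $z'$. It therefore reaches no other gluing point of $P'$, and can return to $P$ only at $z'$.

Collapse each such excursion to its point $z'$. This gives a path in $P$ whose image under $f$ is contained in $f(\gamma)$. Its diameter is at most $C_3s$, so by \eqref{isolated} it reaches no output of $P$. Thus we never stopped, and all of $\gamma$ lies within $2C_3s$ of $z$. Hence $\diam\gamma\le4C_3s$.
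\end{proof}

\subsection{The cone and its three points}

Let $X=C_0Y$. It is a Hadamard space by Theorem \ref{link} and (F1). Choose three equally spaced points $p_1,p_2,p_3$ on the circle in $G$, and put
\[
A=\{[1,p_1],[1,p_2],[1,p_3]\}.
\]

\begin{theorem}
The Hadamard space $X$ has Nagata dimension three, and the closed convex hull of $A$ is not compact.
\end{theorem}

\begin{proof}
By Proposition \ref{fold} and Lemma \ref{conelight}, there is a Lipschitz light map $X\to\R^3$. Lemma \ref{nagata} bounds the Nagata dimension by three. The space $Y$ contains a flat two-dimensional sector, so $X$ has topological dimension at least three. The Nagata dimension is therefore exactly three.

Let $D$ be the set of $y\in Y$ such that $[r,y]\in\conv(A)$ for some $r>0$. By (F1), if $D$ contains the endpoints of a geodesic of length less than $\pi$, then it contains the whole geodesic. The three arcs of the circle between the points $p_i$, the first arcs and the second arcs are all such geodesics, by (F3). Taking them in this order gives $G\subseteq D$.

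By (F3), the circle contains two points at distance $\pi$ in $Y$. The geodesic between points of $\conv(A)$ lying over them passes through the tip. So $\conv(A)$ contains the tip. Since $V_0$ is finite, there is then an $r_0>0$ with $[r_0,v]\in\conv(A)$ for every $v\in V_0$.

Let $\beta_1,\beta_2,\dots$ be the sizes of the steps in Theorem \ref{link}. They satisfy $\beta_i\le\sqrt2<\pi/2$ and $\sum\beta_i^2<\infty$, so
\[
r_*=r_0\prod_{i\ge1}\cos\beta_i>0.
\]
Applying (F1) at each step, we find radii $r_n\ge r_*$ such that $[r_n,v]\in\conv(A)$ for every $v\in V_n$.

Choose a point $v_n\in V_n$ for each $n$. For $n\ne n'$ we have $d(v_n,v_{n'})\ge|\eta(v_n)-\eta(v_{n'})|\ge2\pi$. Hence
\[
d([r_n,v_n],[r_{n'},v_{n'}])=r_n+r_{n'}\ge2r_*.
\]
So $\conv(A)$ is not totally bounded, and its closure is not compact.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{BLMN} Y. Bartal, N. Linial, M. Mendel and A. Naor. On metric Ramsey-type phenomena. \emph{Ann. of Math.} 162 (2005).
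\bibitem{BKS} G. Basso, Y. Krifka and E. Soultanis. A non-compact convex hull in generalized non-positive curvature. \emph{Math. Ann.} 390 (2024).
\bibitem{BH} M. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{CK} J. Cheeger and B. Kleiner. Realization of metric spaces as inverse limits, and bilipschitz embedding in $L_1$. \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{Da} G. C. David. On the Lipschitz dimension of Cheeger--Kleiner. \emph{Fund. Math.} 253 (2021).
\bibitem{DLP} J. Ding, J. R. Lee and Y. Peres. Markov type and threshold embeddings. \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{ES} P. Erd\H{o}s and H. Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg} 12 (1963).
\bibitem{Go} A. Goodwin. A finite set with noncompact closed convex hull in a Hadamard space. arXiv:2609.06455, 2026.
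\bibitem{Gr} M. Gromov. Asymptotic invariants of infinite groups. In \emph{Geometric Group Theory, Vol.~2}. Cambridge University Press, 1993.
\bibitem{JL} M. J{\o}rgensen and U. Lang. Geodesic spaces of low Nagata dimension. \emph{Ann. Fenn. Math.} 47 (2022).
\bibitem{Ko} T. Kondo. CAT(0) spaces and expanders. \emph{Math. Z.} 271 (2012).
\bibitem{LS} U. Lang and T. Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. \emph{Int. Math. Res. Not.} 2005, no.~58.
\bibitem{LMN} N. Linial, A. Magen and A. Naor. Girth and Euclidean distortion. \emph{Geom. Funct. Anal.} 12 (2002).
\bibitem{Ly} A. Lytchak. Non-compact convex hulls in CAT(0) spaces revisited. arXiv:2609.12189, 2026.
\bibitem{Mo} N. Monod. Extreme points in non-positive curvature. \emph{Studia Math.} 234 (2016).
\bibitem{NS} A. Naor and L. Silberman. Poincar\'e inequalities, embeddings, and wild groups. \emph{Compos. Math.} 147 (2011).
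\bibitem{Pe} J. W. Peteranderl. Linear isoperimetric filling inequalities in Hadamard spaces at and above the asymptotic rank. arXiv:2608.26059, 2026.
\bibitem{St} S. Stadler. CAT(0) spaces without linear filling at the asymptotic rank. arXiv:2609.33633, 2026.
\end{thebibliography}
\end{document}
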